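# A short proof of the hard edge limit of the correlations between singular values and one eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allard found the hard edge limit of the joint density of one eigenvalue modulus and $k$ singular values, for bi-unitarily invariant matrices whose singular values form a polynomial ensemble. We prove this theorem under the same hypotheses with a single estimate on a bordered determinant. We also derive the underlying fixed-$n$ formula from classical facts, by reading it as an averaged Lagrange interpolation formula. Finally, we obtain Allard's soft-hard edge limit for Jacobi ensembles from a telescoping sum, without Laplace's method.

## 1 Introduction

A matrix $X\in\mathrm{GL}(n,\mathbb C)$ carries two spectra: its *eigenvalues* $z_1,\dots,z_n$, and its *squared singular values* $a_1,\dots,a_n\in\mathbb R_+=(0,\infty)$, which are the eigenvalues of $X^\dagger X$. They are linked by $\prod|z_j|^2=\prod a_j$ and by Weyl's inequalities, but neither set determines the other.

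More can be said when $X$ is random and its density is *bi-unitarily invariant*, meaning that $f_{\rm BU}(UXV)=f_{\rm BU}(X)$ for all unitary $U,V$. Kieburg and Kösters [8] showed that the laws of the two spectra then determine each other.

To measure the dependence between the spectra, Allard and Kieburg [2] introduced the *$1,k$-point function* $f_{1,k}(r;a_1,\dots,a_k)$. It is the joint probability density of one squared eigenradius $r=|z_j|^2$ and $k$ squared singular values, all picked uniformly at random and without replacement. Its marginals are $\rho_{\rm EV}=f_{1,0}$ and $f_{0,k}$, and we write $\rho_{\rm SV}=f_{0,1}$. The *cross-covariance density* is $\mathrm{cov}_{1,k}=f_{1,k}-f_{1,0}f_{0,k}$.

The squared singular values form a *polynomial ensemble* [10] if their density is

$$f_{\rm SV}(a)=\frac1{n!}\det[K_n(a_b,a_c)]_{b,c=1}^n,\qquad K_n(x,y)=\sum_{j=0}^{n-1}q_j(x)p_j(y).\tag{1.1}$$

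Here $p_j$ is a polynomial of degree $j$, the $q_j$ have finite absolute moments of orders $0,\dots,n-1$, and $\int_0^\infty q_jp_l=\delta_{jl}$.

For these ensembles $f_{1,k}$ is explicit. Put

$$\theta_r(v)=\Big(1-\frac vr\Big)_+^{n-1},\qquad \chi_r(s)=\frac{r^n}{(r+s)^{n+1}},$$

$$G(r,y)=\int_0^\infty\theta_r(v)K_n(v,y)\,dv,\qquad H(r,x)=\int_0^\infty\chi_r(s)K_n(x,-s)\,ds.$$

For a kernel $K$, put

$$\mathcal D[K](v,y)=\det\begin{pmatrix}K(v,y)&K(v,a_c)-\delta(v-a_c)\\ K(a_b,y)&K(a_b,a_c)\end{pmatrix}_{b,c=1}^k .$$

Integrals over $v$ are carried out inside the first row, which gives the Dirac delta its meaning. For $k=0$ the determinant is $K(v,y)$.

**Theorem 1.1** (Allard–Kieburg [2]). *Let $n>2$ and $0\le k\le n$. For a bi-unitarily invariant ensemble satisfying (1.1),*

$$f_{1,k}(r;a_1,\dots,a_k)=\frac{(n-k)!}{n!}\,\partial_r\det\begin{pmatrix}\int_0^\infty\chi_r(s)G(r,-s)\,ds&G(r,a_c)-\theta_r(a_c)\\ H(r,a_b)&K_n(a_b,a_c)\end{pmatrix}_{b,c=1}^k.\tag{1.2}$$

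*Equivalently,*

$$f_{1,k}(r;a_1,\dots,a_k)=\frac{(n-k)!}{(n-1)!}\int_0^\infty dt\int_0^r\frac{dv}v\,\varphi_n\Big(\frac vr,t\Big)\,\mathcal D[K_n](v,-rt),\tag{1.3}$$

*where $\varphi_n(x,t)=x(1-x)^{n-2}(1+t)^{-n-2}\big[x+t-\frac{1+xt}n\big]$.*

Pointwise statements about $f_{1,k}$ always refer to this version of the density.

The main theorem of Allard [1, Theorem 2.5] is the large $n$ limit of $f_{1,k}$ at the origin. The only proof we know is the one in [1]. It takes Theorem 1.1 as given and truncates both integrals in (1.3), with one cut-off tied to the other through the inverse of an auxiliary function. It then expands the determinant and controls six remainder integrals with two lemmas.

Our purpose is to shorten this route, in three places.

1. **The limit.** We integrate over $v$ first and keep the determinant whole. One estimate then replaces the cut-off in $v$, both lemmas and all six remainders.
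2. **The fixed-$n$ formula.** We prove Theorem 1.1 in about a page, without the bijection of [8] or the contour integrals of [2]. Thus no result of [1] or [2] is assumed.
3. **The soft-hard edge.** The second limit theorem of [1], for Jacobi ensembles, is proved there by Laplace's method with a critical point crossing an endpoint. We deduce it from (1.2) and a telescoping sum.

Sections 2 and 3 state the two limit theorems, and Sections 4 and 5 prove them. Section 6 comments on the proofs and their scope. Appendix A checks the tail hypothesis for Pólya ensembles.

## 2 Scaling limit at the origin

The scales, identified in [1], are suggested by the limit

$$n^2\varphi_n\Big(\frac xn,\frac tn\Big)\longrightarrow\varphi^{(\infty)}(x,t):=x(x+t-1)e^{-x-t}.$$

If the squared eigenradius has size $1/\nu_n$, then (1.3) samples the kernel on the scale $1/(n\nu_n)$. Given a positive sequence $\nu_n$, we therefore set

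$$\widehat K_n(x,y)=\frac1{n\nu_n}K_n\Big(\frac x{n\nu_n},\frac y{n\nu_n}\Big),\qquad B_n(y)=\frac1n\sum_{j=0}^{n-1}\Big|p_j\Big(\frac y{n\nu_n}\Big)\Big|,\qquad \omega_n(t)=\frac{1+t}{(1+t/n)^{n+2}}.$$

The functions $p_j,q_j$ may depend on $n$. The following are the hypotheses of [1, Assumptions 2.1], with a limit relaxed to a limit superior in the last one.

**Assumptions 2.1.**

1. $\widehat K_n$ converges pointwise on $\mathbb R_+\times\mathbb R$ to a function $K^{(\infty)}$.
2. There are continuous functions $f$ on $\mathbb R_+$ and $g$ on $\mathbb R$ such that, for all $n$, all $j<n$ and almost all $x,y$,
$$\Big|\frac1{\nu_n}q_j\Big(\frac x{n\nu_n}\Big)\Big|\le e^{f(x)},\qquad\Big|p_j\Big(\frac y{n\nu_n}\Big)\Big|\le e^{g(y)}.\tag{2.1}$$
Moreover $f(x)=o(x)$ as $x\to\infty$, and $e^f$ is integrable on bounded intervals.
3. For every $r>0$,
$$\lim_{R\to\infty}\limsup_{n\to\infty}\int_R^\infty\omega_n(t)B_n(-rt)\,dt=0.\tag{2.2}$$

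Let $E$ be the set of $x>0$ at which the first bound in (2.1) holds for all $n$ and $j$. Its complement is null, and is empty when the $q_j$ are continuous.

**Theorem 2.2** (Allard [1, Theorem 2.5]). *Consider bi-unitarily invariant ensembles satisfying (1.1) and Assumptions 2.1. For all $k\ge0$, $r>0$ and $a_1,\dots,a_k\in E$,*

$$\lim_{n\to\infty}\frac n{\nu_n^{k+1}}f_{1,k}\Big(\frac r{\nu_n};\frac{a_1}{n\nu_n},\dots,\frac{a_k}{n\nu_n}\Big)=\int_0^\infty dt\int_0^\infty\frac{dv}v\,\varphi^{(\infty)}\Big(\frac vr,t\Big)\,\mathcal D[K^{(\infty)}](v,-rt),\tag{2.3}$$

*and the integrals converge. The case $k=0$ gives the limit of $\frac n{\nu_n}\rho_{\rm EV}(\frac r{\nu_n})$. Furthermore, $\frac1{\nu_n}\rho_{\rm SV}(\frac a{n\nu_n})\to K^{(\infty)}(a,a)$ for all $a>0$.*

**Remark 2.3.** The condition $a_b\in E$ is implicit in [1], whose proof also evaluates (2.1) at the points $a_b$. It only reflects the freedom to change a density on a null set.

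Since $f_{0,k}=\frac{(n-k)!}{n!}\det[K_n(a_b,a_c)]$, subtracting the product of the marginals gives the following.

**Corollary 2.4.** *Formula (2.3) remains true when $f_{1,k}$ is replaced by $\mathrm{cov}_{1,k}$ and the upper left entry of the determinant is replaced by $0$.*

## 3 Soft-hard edge limit for Jacobi ensembles

The Jacobi ensemble has density proportional to $\det(X^\dagger X)^\alpha\det(1-X^\dagger X)^\beta$ on $\{X^\dagger X<1\}$. Its squared singular values have a second hard edge at $1$, whereas its squared eigenradii end at a soft edge at $1/2$. We write the Bessel kernel as

$$\mathcal K_\beta(a,a')=\int_0^1J_\beta(2\sqrt{at})\,J_\beta(2\sqrt{a't})\,dt,$$

which is $4K^{\rm Bes}_\beta(4a,4a')$ in the notation of [1]. The next result is [1, Theorem 3.2], stated there for $\beta>0$.

**Theorem 3.1.** *Fix $\alpha,\beta>-1$ and $k\ge1$. For all $u\in\mathbb R$ and $a_1,\dots,a_k>0$,*

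$$\lim_{n\to\infty}n^{3/2-k}\,\mathrm{cov}_{1,k}\Big(\frac12-\frac u{\sqrt n};1-\frac{a_1}{n^2},\dots,1-\frac{a_k}{n^2}\Big)=-\frac{4e^{-4u^2}}{\sqrt\pi}\det\begin{pmatrix}0&J_\beta(2\sqrt{a_c})\\ J_\beta(2\sqrt{a_b})&\mathcal K_\beta(a_b,a_c)\end{pmatrix}_{b,c=1}^k.$$

*For $k=1$ the limit equals $\frac4{\sqrt\pi}e^{-4u^2}J_\beta(2\sqrt{a_1})^2$.*

## 4 Proof: The hard edge at the origin

### 4.1 Proof of Theorem 2.2

The claim on $\rho_{\rm SV}$ is the first assumption, because $\rho_{\rm SV}(a)=K_n(a,a)/n$.

Fix $r,a_1,\dots,a_k$. Below, $C$ denotes constants independent of $n$, $t$ and $y$. After the substitution $(v,t)\mapsto(v/(n\nu_n),t/n)$ in (1.3), the expression under the limit in (2.3) becomes

$$\frac{n^k(n-k)!}{n!}\int_0^\infty D_n(t)\,dt,\qquad D_n(t)=\det\begin{pmatrix}I_n(t,-rt)&I_n(t,a_c)-\psi_n(a_c,t)\\ \widehat K_n(a_b,-rt)&\widehat K_n(a_b,a_c)\end{pmatrix}_{b,c=1}^k,$$

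where $I_n(t,y)=\int_0^\infty\psi_n(v,t)\widehat K_n(v,y)\,dv$ and

$$\psi_n(rx,t)=\frac1r\Big(x+t-1-\frac{xt}{n^2}\Big)\Big(1-\frac xn\Big)_+^{n-2}\Big(1+\frac tn\Big)^{-n-2}.$$

The prefactor tends to $1$, and $\psi_n(v,t)\to v^{-1}\varphi^{(\infty)}(v/r,t)$.

For $n\ge3$ we have $(1-x/n)_+^{n-2}\le e^{-x/3}$. Together with (2.1), this gives

$$|\psi_n(v,t)|\le\frac{r+v}{r^2}\,e^{-v/(3r)}\,\omega_n(t)\quad(v>0),\qquad|\widehat K_n(v,y)|\le e^{f(v)}B_n(y)\quad(v\in E).\tag{4.1}$$

Here $\omega_n\le1$ by Bernoulli's inequality, and $B_n\le e^g$ everywhere by continuity.

The function $(r+v)e^{f(v)-v/(3r)}$ is integrable on $\mathbb R_+$. Hence $|I_n(t,y)|\le C\omega_n(t)B_n(y)$, and dominated convergence applies to $I_n(t,y)$ for fixed $t,y$. So $D_n(t)$ converges for every $t$ to the inner integral in (2.3), which we call $D(t)$.

In these bounds, each entry of the first row of $D_n$ carries a factor $\omega_n(t)$, each entry of the first column carries a factor $B_n(-rt)$, and all other factors are bounded. Therefore

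$$|D_n(t)|\le C\,\omega_n(t)B_n(-rt).\tag{4.2}$$

On $[0,R]$ the right side is bounded uniformly in $n$, so $\int_0^R|D_n-D|\to0$. On $[R,\infty)$ we apply (4.2) to $D_n$ and, through Fatou's lemma, to $D$. This yields

$$\limsup_{n\to\infty}\int_0^\infty|D_n-D|\,dt\le2C\limsup_{n\to\infty}\int_R^\infty\omega_n(t)B_n(-rt)\,dt.$$

By (2.2), the right side tends to $0$ as $R\to\infty$. Thus $D_n\to D$ in $L^1(\mathbb R_+)$, which proves (2.3). ∎

### 4.2 Proof of Theorem 1.1

Write $X=QR$, with $Q$ unitary and $R$ upper triangular with positive diagonal. Set $\varrho_c=R_{n-c,n-c}^2$ for $c=0,\dots,n-1$, and let $\Delta$ denote the Vandermonde determinant. We use three classical facts.

**(a) Schur and QR Jacobians** [4, 7]. Let $X$ have a bi-unitarily invariant density $F$, and let $\Phi(z)=\int F(\operatorname{diag}(z)+Y)\,dY$, where $Y$ runs over the strictly upper triangular matrices. The eigenvalues, in uniformly random order, have density proportional to $|\Delta(z)|^2\Phi(z)$. The variables $x_j=R_{jj}^2$ have density proportional to $\Phi(\sqrt x)\prod_jx_j^{n-j}$.

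**(b) The Gelfand–Naimark integral** [5], [6, Ch. IV, Theorem 5.7]. Given $a$, the matrix $R^\dagger R=X^\dagger X$ is a Haar conjugate of $\operatorname{diag}(a)$. For distinct $a_1,\dots,a_n$ and distinct $s_0,\dots,s_{n-1}\in\mathbb C$,

$$\mathbb E\Big[\prod_{c=0}^{n-1}\varrho_c^{\,s_c-c}\,\Big|\,a\Big]=\frac{\Delta(0,1,\dots,n-1)}{\Delta(s_0,\dots,s_{n-1})}\,\frac{\det[a_b^{s_c}]}{\det[a_b^{c}]}.$$

**(c) Dyson's integration rule**, in its biorthogonal form [3]. If $K(x,y)=\sum_{j<n}q_j(x)\tilde p_j(y)$ for any functions $\tilde p_j$ with $\int q_j\tilde p_l=\delta_{jl}$, then

$$\int\det[K(a_b,a_c)]_{b,c=1}^n\,da_{k+1}\cdots da_n=(n-k)!\,\det[K(a_b,a_c)]_{b,c=1}^k.$$

We also record a beta integral and an elementary bound:

$$\int_0^\infty\chi_r(s)s^c\,ds=\frac{r^c}{n\binom{n-1}c}\quad(c=0,\dots,n-1),\qquad|\partial_r\chi_r|\le\frac nr\chi_r.\tag{4.3}$$

For a function $h$, let $L_ah$ be the polynomial of degree less than $n$ that agrees with $h$ at $a_1,\dots,a_n$. These points are almost surely distinct. Let $N(r)=\#\{j:|z_j|^2\le r\}$.

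**Lemma 4.1.** *For every bi-unitarily invariant ensemble,*

$$\frac1n\,\mathbb E[N(r)\mid a]=\int_0^\infty\chi_r(s)\,(L_a\theta_r)(-s)\,ds.$$

This is an interpolation form of the conditional density in [2, Corollary 1.2], for which Wei and Fyodorov [13] gave an earlier formula. The averaging over phases below is Kostlan's idea [9]. Combining the Schur decomposition, (b) and the Mellin transform goes back to [8].

*Proof.* By invariance under diagonal unitaries, $\Phi$ depends only on $x_j=|z_j|^2$. It is symmetric almost everywhere, because the eigenvalue density is. The average of $|\Delta(z)|^2$ over the phases is $\sum_{\pi\in S_n}\prod_jx_{\pi(j)}^{n-j}$. So by (a), the unordered collections $\{|z_j|^2\}$ and $\{\varrho_c\}$ have the same law.

This applies to every density $F\propto h(a)f_{\rm BU}$ with $h\ge0$ bounded and symmetric. Hence

$$\mathbb E[N(r)\mid a]=\sum_{c=0}^{n-1}\mathbb P(\varrho_c\le r\mid a).$$

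Let $\ell_c(h)$ be the coefficient of $y^c$ in $L_ah(y)$. It is a linear combination of $h(a_1),\dots,h(a_n)$. In (b), take $s_i=i$ for $i\ne c$ and $s_c=-\sigma$, with $\operatorname{Re}\sigma>0$. By Cramer's rule, the last quotient in (b) is $\ell_c(x^{-\sigma})$. The first quotient is $\prod_{i\ne c}\frac{i-c}{i+\sigma}$. Thus

$$\int_0^\infty r^{-\sigma-1}\,r^{-c}\,\mathbb P(\varrho_c\le r\mid a)\,dr=\frac{\mathbb E[\varrho_c^{-\sigma-c}\mid a]}{\sigma+c}=\frac{(-1)^c}{\binom{n-1}c}\,\ell_c\big(\mathrm B(\sigma,n)x^{-\sigma}\big).$$

On the other hand, $\mathrm B(\sigma,n)x^{-\sigma}=\int_0^\infty r^{-\sigma-1}\theta_r(x)\,dr$. Uniqueness of the Mellin transform and right-continuity in $r$ give

$$\mathbb P(\varrho_c\le r\mid a)=\frac{(-r)^c}{\binom{n-1}c}\,\ell_c(\theta_r).\tag{4.4}$$

Summing over $c$ and using (4.3) proves the lemma. ∎

*Proof of Theorem 1.1.* Fix $r$ and put $e=\theta_r-G(r,\cdot)$. By biorthogonality, $\int q_je=0$ for all $j$. Define

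$$\Lambda_k(y)=\det\begin{pmatrix}G(r,y)&-e(a_c)\\ K_n(a_b,y)&K_n(a_b,a_c)\end{pmatrix}_{b,c=1}^k.$$

The polynomial $\Lambda_n$ has degree less than $n$. At $y=a_c$, subtracting the column of $a_c$ from the first column gives $\Lambda_n(a_c)=n!f_{\rm SV}(a)\,\theta_r(a_c)$. Therefore

$$\Lambda_n=n!\,f_{\rm SV}(a)\,L_a\theta_r.$$

Next, split the upper left entry as $(G-1)+1$ and take a Schur complement:

$$\Lambda_k(y)=\big(G(r,y)-1\big)\det[K_n(a_b,a_c)]_{b,c=1}^k+\det\big[K_n(a_b,a_c)+K_n(a_b,y)e(a_c)\big]_{b,c=1}^k.$$

Rule (c) applies to both determinants, to the second with $\tilde p_j=p_j+p_j(y)e$. Hence $\int\Lambda_n\,da_{k+1}\cdots da_n=(n-k)!\,\Lambda_k$, and Lemma 4.1 gives

$$\int f_{\rm SV}(a)\,\frac{\mathbb E[N(r)\mid a]}n\,da_{k+1}\cdots da_n=\frac{(n-k)!}{n!}\int_0^\infty\chi_r(s)\Lambda_k(-s)\,ds.$$

The integrals may be exchanged because the one over $s$ acts on finitely many polynomial coefficients.

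The left side is the density of $(a_1,\dots,a_k)$ on the event that the chosen squared eigenradius is at most $r$. The right side is continuously differentiable in $r$, and may be differentiated under the integrals, by (4.3) and $|\partial_r\theta_r|\le n/r$. Its derivative is therefore $f_{1,k}$, which is (1.2). Formula (1.3) follows on setting $s=rt$, since

$$\partial_r\big[\theta_r(v)\chi_r(s)\big]=\frac n{rv}\,\varphi_n\Big(\frac vr,\frac sr\Big)\qquad(0<v<r).$$

∎

## 5 Proof: The soft-hard edge for Jacobi ensembles

Put $\mu(y)=y^\alpha(1-y)^\beta$ and $w(y)=y^\alpha(1-y)^{\beta+n-1}$. For $\gamma=0,1$, let $\pi_\gamma(y)=P_{n-1}^{(\alpha,\beta+\gamma)}(1-2y)$, where $P_m^{(\alpha,\beta)}$ is the Jacobi polynomial. The hypergeometric series, Rodrigues' formula and the Mehler–Heine formula [12, Ch. IV and Theorem 8.1.1] read

$$\pi_\gamma(-s)=\frac{(\alpha+1)_{n-1}}{(n-1)!}\sum_{j=0}^{n-1}\binom{n-1}j\frac{(n+\alpha+\beta+\gamma)_j}{(\alpha+1)_j}\,s^j,\tag{5.1}$$

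$$\mu(v)(1-v)^\gamma\pi_\gamma(v)=\frac1{(n-1)!}\,\partial_v^{n-1}\big[v^{n-1}w(v)(1-v)^\gamma\big],\tag{5.2}$$

$$(-1)^{n-1}n^{-\beta-\gamma}\,\pi_\gamma(1-a/n^2)\longrightarrow a^{-(\beta+\gamma)/2}J_{\beta+\gamma}(2\sqrt a).\tag{5.3}$$

The polynomial $(1-y)\pi_1(y)$ is $\mu$-orthogonal on $[0,1]$ to all polynomials of degree at most $n-2$. It is thus a combination of the orthogonal polynomials of degrees $n$ and $n-1$, and can replace the former in the Christoffel–Darboux formula:

$$K_n(x,y)=c_n\,\mu(x)\,\frac{\pi_0(x)(1-y)\pi_1(y)-(1-x)\pi_1(x)\pi_0(y)}{x-y}.\tag{5.4}$$

The leading coefficients in (5.1) and the norm of $\pi_0$ [12, (4.3.3)] give

$$c_n=\frac{\Gamma(n)\Gamma(n+\alpha+\beta+1)}{\Gamma(n+\alpha)\Gamma(n+\beta)}\sim n.$$

With $\kappa_j=1/\mathrm B(j+\alpha+1,n+\beta)$, we compare $H$ and $G$ with

$$H_0(r)=\frac1n\sum_{j=0}^{n-1}\kappa_jr^j,\qquad G_0(r)=r\,w(r).$$

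**Lemma 5.1.** *Let $x=1-a/n^2$ with $a>0$ fixed. For $m=0,1$, uniformly in $r\in[\frac14,\frac34]$,*

$$\partial_r^mH(r,x)=\mu(x)\big[\pi_0(x)H_0^{(m)}(r)+O(n^{\beta-1+m}H_0(r))\big],$$

$$\partial_r^mG(r,x)=\frac{c_n}n\big[\pi_0(x)G_0^{(m)}(r)+O(n^{\beta-1+m}G_0(r))\big].$$

*Proof.* By (5.3), $\pi_0(x)=O(n^\beta)$ and $(1-x)\pi_1(x)=O(n^{\beta-1})$. By (5.1), $0<\pi_0(-s)\le\pi_1(-s)$ for $s\ge0$. So, uniformly in $s\ge0$,

$$K_n(x,-s)=\mu(x)\big[\pi_0(x)+O(n^{\beta-1})\big]\,c_n\pi_1(-s),\qquad c_n\pi_1(-s)=\sum_{j=0}^{n-1}\binom{n-1}j\kappa_js^j.$$

Both claims about $H$ now follow from (4.3).

For $G$, let $\lambda(v)=(1-v)\pi_0(x)-(1-x)\pi_1(x)$. By (5.2) and (5.4),

$$K_n(v,x)=\frac{c_n}{(n-1)!\,(x-v)}\,\partial_v^{n-1}\big[v^{n-1}w(v)\lambda(v)\big].$$

Insert this in the definition of $G$ and integrate by parts $n-1$ times. The boundary terms vanish at $v=r$ because of $\theta_r$, and at $v=0$ because $\alpha>-1$. The function $(1-v/r)^{n-1}/(x-v)$ differs from $(1-x/r)^{n-1}/(x-v)$ by a polynomial in $v$ of degree $n-2$. Hence

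$$G(r,x)=c_n\Big(\frac xr-1\Big)^{n-1}\int_0^r\frac{v^{n-1}w(v)\lambda(v)}{(x-v)^n}\,dv.\tag{5.5}$$

Since $x=1+O(n^{-2})$, the integrand equals $v^{n+\alpha-1}(1-v)^\beta[\pi_0(x)+O(n^{\beta-1})]$. Using $(1-v)^\beta=(1-r)^\beta+O(r-v)$, we obtain the case $m=0$.

Differentiating the exact formula (5.5) and inserting the case $m=0$ gives

$$\partial_rG=-\frac{(n-1)x}{r(x-r)}\,G+c_n\frac{w(r)\lambda(r)}{x-r}=-\frac{c_nG_0(r)}{1-r}\big[\pi_0(x)+O(n^{\beta-1})\big].$$

This is the case $m=1$, because $G_0'/G_0=-n/(1-r)+O(1)$. ∎

**Lemma 5.2.** *At $r=\frac12-\frac u{\sqrt n}$, with $u$ fixed,*

$$H_0G_0=O(1),\qquad n^{-1/2}(H_0G_0)'\longrightarrow-\frac4{\sqrt\pi}e^{-4u^2}.$$

*Proof.* Write

$$H_0G_0=\frac r{(1-r)^2}\,T(r),\qquad T(r)=\frac1n\sum_{j=0}^{n-1}\kappa_j\,r^{j+\alpha}(1-r)^{n+\beta+1}.$$

Since $(j+\alpha+1)\kappa_{j+1}=(j+\alpha+n+\beta+1)\kappa_j$, the derivative telescopes:

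$$T'(r)=\frac{\alpha\kappa_0}n\,r^{\alpha-1}(1-r)^{n+\beta}-\frac{n+\beta}n\,\eta_n(r),\qquad\eta_n(r)=\frac{r^{n+\alpha-1}(1-r)^{n+\beta}}{\mathrm B(n+\alpha,n+\beta+1)}.$$

The first term is exponentially small on $[\frac14,1]$, because $\kappa_0=O(n^{\alpha+1})$. As $T(1)=0$ and $\eta_n$ is a probability density, $T=O(1)$ on this interval. Stirling's formula gives

$$n^{-1/2}\,\eta_n\Big(\frac12-\frac u{\sqrt n}\Big)\longrightarrow\frac2{\sqrt\pi}e^{-4u^2}.$$

Finally, $r/(1-r)^2$ tends to $2$ and has bounded derivative near $\frac12$. ∎

*Proof of Theorem 3.1.* Let $x_b=1-a_b/n^2$, and evaluate all functions of $r$ at $r=\frac12-\frac u{\sqrt n}$. For large $n$ we have $\theta_r(x_c)=0$. The upper left entry in (1.2) contributes exactly $f_{1,0}f_{0,k}$. Expanding the rest along the first row and column gives

$$n^{3/2-k}\,\mathrm{cov}_{1,k}=-\frac{n^k(n-k)!}{n!}\sum_{b,c=1}^kn^{-1/2}\,\partial_r\big[H(r,x_b)G(r,x_c)\big]\,M_{bc},\tag{5.6}$$

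where $M_{bc}$ is the $(b,c)$ cofactor of the matrix $[n^{-2}K_n(x_b,x_c)]$.

Since $H_0'=O(nH_0)$ and $G_0'=O(nG_0)$, Lemma 5.1 and the product rule give

$$\partial_r\big[H(r,x_b)G(r,x_c)\big]=\frac{c_n}n\,\mu(x_b)\big[\pi_0(x_b)\pi_0(x_c)(H_0G_0)'+O(n^{2\beta}H_0G_0)\big].\tag{5.7}$$

By Lemma 5.2, (5.3) and $\mu(x_b)\sim a_b^\beta n^{-2\beta}$,

$$n^{-1/2}\,\partial_r\big[H(r,x_b)G(r,x_c)\big]\longrightarrow-\frac{4e^{-4u^2}}{\sqrt\pi}\Big(\frac{a_b}{a_c}\Big)^{\beta/2}J_\beta(2\sqrt{a_b})J_\beta(2\sqrt{a_c}).$$

The classical hard edge limit of the Jacobi kernel (see [11]) is, in our normalization,

$$n^{-2}K_n(x_b,x_c)\longrightarrow(a_b/a_c)^{\beta/2}\,\mathcal K_\beta(a_b,a_c).$$

So $M_{bc}$ tends to $(a_c/a_b)^{\beta/2}$ times the $(b,c)$ cofactor of $[\mathcal K_\beta(a_b,a_c)]$. The powers of $a_b/a_c$ cancel in (5.6), and what remains is the expansion of the stated bordered determinant. ∎

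## 6 Discussion

Both limits come from the shape of (1.2). Given the singular values, the mean number of eigenvalues in a disc is a linear functional of one interpolation polynomial. Averaging that polynomial produces a bordered determinant, in which one integral acts only on the first row and the other only on the first column.

At the origin, this separation yields (4.2), whose right side is exactly the integrand in the tail hypothesis. The biorthogonal functions enter only through the kernel bound in (4.1). Theorem 2.2 therefore holds, with the same proof, whenever $\widehat K_n$ converges pointwise and $|\widehat K_n(x,y)|\le e^{f(x)}B_n(y)$, with $f$ as before and any measurable $B_n$ that are locally bounded uniformly in $n$ and satisfy (2.2).

At the soft-hard edge, the known eigenradius density [8, Eq. (4.7)] shows that $H_0G_0=r\rho_{\rm EV}(r)$. Formula (5.7) thus explains the observation in [1] that the Gaussian factor is a derivative of the edge profile of the eigenradii.

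Allard also obtains (2.3) for Pólya ensembles under different hypotheses, placed on the Mellin transform of the weight [1, Theorem 2.12]. That variant has its own proof in [1], and we have not reproved it.

## Appendix A. The tail hypothesis for Pólya ensembles

We give a shorter version of the check in [1, Appendix A]. It is not used above. For the Pólya ensembles considered there,

$$p_j\Big(\frac y{n\nu_n}\Big)=\sum_{c=0}^j\binom jc\frac{(-y/n)^c}{m_{n,c}},\qquad\frac1{|m_{n,c}|}\le d_c,$$

where $d_c$ does not depend on $n$ and $d_c^{1/c}\to0$. Hence

$$\int_R^\infty\omega_n(t)B_n(-rt)\,dt\le\sum_{c=0}^{n-1}d_c\,r^c\,\tau_{n,c}(R),\qquad\tau_{n,c}(R)=\binom{n-1}c\int_R^\infty\omega_n(t)\Big(\frac tn\Big)^cdt.$$

Two beta integrals give

$$\tau_{n,c}(R)\le\tau_{n,c}(0)=\frac{n-c+n(c+1)}{n+1}\le c+2.$$

As $\sum_c(c+2)d_cr^c<\infty$, it suffices to treat each $c$ separately. For $n\ge c+3$,

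$$\tau_{n,c}(R)\le\int_R^\infty(1+t)\,t^c\Big(1+\frac t{c+3}\Big)^{-c-3}dt,$$

and this tends to $0$ as $R\to\infty$. This proves (2.2).
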